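\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pd}{\check{\p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{corm}[thmm]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title{Ramification criteria for Galois rational maps and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Falla Luza, Mar\'{\i}n and Nicolau asserted that a rational map defined on $\p^n$ is Galois as soon as it is of regular type, and they deduced a characterization of Galois foliations of the plane. We give a ramification criterion that is necessary and sufficient on every simply connected projective manifold. We then find the exact range in which regular type alone suffices for rational self-maps of $\p^n$: either $n=1$ or the degree is at most $3$. It does not suffice for Gauss maps of foliations on $\p^n$, $n\ge3$. For foliations on $\p^2$ we show that regular type forces the branch curve to have degree at most five. It implies the Galois property when that degree is at most four, and for all foliations of odd degree.
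\end{abstract}

\maketitle

\section{Introduction}

In this article we study to what extent the Galois property of a rational map, and in particular of the Gauss map of a holomorphic foliation, is determined by its ramification.

Let $f\colon X\dashrightarrow Y$ be a dominant rational map of degree $d$ between complex projective manifolds of the same dimension, and let $\rho\colon N\to Y$ be the normalization of $Y$ in $\C(X)$. The map $f$ is \emph{Galois} if the extension $\C(X)|\C(Y)$ is. It is of \emph{regular type} if, over each component of the branch locus of $\rho$, all the ramification indices are equal. It is of \emph{extremal type} if they are all equal to $d$. A codimension one foliation $\F$ on $\p^n$ is Galois if its Gauss map $\G_\F\colon\p^n\dashrightarrow\pd^n$ is Galois.

Galois foliations were introduced by Beltr\'an, Falla Luza, Mar\'{\i}n and Nicolau \cite{BFMN}, following the construction of periodic Cremona transformations by Cerveau and D\'eserti \cite{CD}. Their dual webs have since been studied in \cite{BM}. Every Galois map is of regular type, and the converse for $X=\p^1$ is a lemma of Greenberg \cite{G}. The first theorem of \cite{BFMN}, proved in \S4.3 there, asserts the converse for $X=\p^n$. The characterization of Galois foliations on $\p^2$ by their inflection divisor and singularities \cite[\S7.3]{BFMN} is derived from it.

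We will see that this assertion is false for every $n\ge2$. What it overlooks are the hypersurfaces contracted by $f$. Once they are taken into account, one gets a criterion that is not special to the projective space. We say that $f$ is \emph{regular along} a prime divisor $D\subset X$ if all the extensions to $\C(X)$ of the valuation that $D$ induces on $\C(Y)$ have the same ramification index.

\begin{thmm}\label{A}
Let $f\colon X\dashrightarrow Y$ be as above and let $U\subset X$ be a non-empty simply connected Zariski open subset. Then $f$ is Galois if and only if it is regular along every prime divisor of $X$ that meets $U$.
\end{thmm}

This applies to all simply connected manifolds, and on $\p^n$ one hyperplane may be ignored. No condition is imposed on the branch components that are dominated only by divisors lying over the indeterminacy locus. The proof is a short application of the purity of the branch locus. The next result says exactly when the contracted divisors can be disregarded for all self-maps of $\p^n$ of a given degree.

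\begin{thmm}\label{B}
All the dominant rational maps $\p^n\dashrightarrow\p^n$ of degree $d$ and of regular type are Galois if and only if $n=1$ or $d\le3$. For every $n\ge2$ and $d\ge4$ there is such a map that is of extremal type and is not Galois.
\end{thmm}

The contracted divisors cannot be disregarded for Gauss maps either, even in prime degree.

\begin{thmm}\label{C}
Let $d\ge4$ and let $n\ge2d-5$, or $n\ge 2d-6$ if $d$ is odd. There is a codimension one foliation on $\p^n$ whose Gauss map has degree $d$, is of extremal type and is not Galois. In particular such foliations exist on $\p^n$ for every $n\ge3$.
\end{thmm}

The case of the plane remains, and it is the main concern of \cite{BFMN}. The contracted curves are now the invariant lines, so Theorem~\ref{A} characterizes Galois foliations of any degree by adding a condition along these lines. By Theorems~\ref{B} and~\ref{C}, no general principle makes that condition redundant. However, Gauss maps of the plane turn out to be very rigid.

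\begin{thmm}\label{D}
Let $\F$ be a foliation of degree $d\ge4$ on $\p^2$ whose Gauss map is of regular type, with branch curve $\Delta\subset\pd^2$. Then $\deg\Delta\le5$ and the following hold.
\begin{enumerate}[(1)]
\item If $\deg\Delta\le4$ then $\F$ is Galois.
\item If $\deg\Delta=5$ then the ramification indices over the five points of a generic line section of $\Delta$ are $(2,2,2,2,e)$ with $e\ge2$, or $(2,2,2,3,e)$ with $3\le e\le5$. In particular $d$ is even.
\end{enumerate}
\end{thmm}

\begin{corm}\label{E}
A foliation of odd degree on $\p^2$ is Galois if and only if its Gauss map is of regular type. A foliation of any degree on $\p^2$ whose Gauss map is of extremal type is Galois.
\end{corm}

Thus the local sufficient condition and the characterization in prime degree stated in \cite[\S7.3]{BFMN} are true, for reasons specific to the plane. We have not been able to decide whether a non-Galois foliation occurs in case (2) of Theorem~\ref{D}. This is the only case in which the semi-local characterization of \cite[\S7.3]{BFMN} is left open.

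Our examples are pull-backs of coverings of $\p^1$ by pencils with two multiple fibres. This device goes back to Zariski \cite{Z}, and pencils of rational plane curves with two multiple fibres appear in the work of Kashiwara \cite{K}. The reduction of a foliation with a continuous symmetry to a map $\p^1\to\p^1$ is taken from \cite[\S7.5]{BFMN}. For Galois \emph{morphisms} $\p^n\to\p^n$, see the recent classification by Luo and Zhang \cite{LZ}. Section numbers of \cite{BFMN} refer to its arXiv version.

\section{Branched coverings}

\subsection{Ramification along a divisor}
Put $K=\C(Y)$ and $L=\C(X)$, and let $\widetilde L$ be the Galois closure of $L|K$. The \emph{monodromy group} $M=\mathrm{Gal}(\widetilde L|K)$ is a transitive subgroup of $\mathfrak S_d$, and $f$ is Galois if and only if $M$ acts freely. This is the case whenever $M$ is abelian.

Let $v$ be a divisorial valuation of $K$, that is, the order of vanishing along a prime divisor of some birational model of $Y$. Its inertia group in $M$ is cyclic. It is generated by a permutation $\gamma_v$ whose cycle lengths are the ramification indices of the extensions of $v$ to $L$. We call a permutation \emph{regular} if all its cycles have the same length. Writing $\gamma_C=\gamma_{\ord_C}$ for a prime divisor $C\subset Y$, the map $f$ is of regular type if and only if every $\gamma_C$ is regular. It is of extremal type if and only if every $\gamma_C$ is trivial or a $d$-cycle.

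For a prime divisor $D\subset X$, the restriction of $\ord_D$ to $K$ is $e_Dv_D$, where $v_D$ is a divisorial valuation and $e_D$ is one of the cycle lengths of $\gamma_{v_D}$. If $f(D)$ is a hypersurface then $v_D=\ord_{f(D)}$. Otherwise we say that $D$ is \emph{contracted}.

\begin{defin}
The \emph{defect} of $f$ along $D$ is the positive integer $m_D=|\gamma_{v_D}|/e_D$, where $|\gamma|$ denotes the order of $\gamma$.
\end{defin}

Geometrically, let $t\mapsto x(t)$ be a small disk transverse to $D$ at a generic point. Then $m_D=1$ means that all the $d$ preimages of $f(x(t))$ are single-valued functions of $t$. The following statement contains Theorem~\ref{A}.

\begin{teo}\label{crit}
The extension $\widetilde L|L$ has ramification index $m_D$ over $D$. If $U\subset X$ is a non-empty simply connected Zariski open subset, the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is Galois;
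\item $f$ is regular along every prime divisor $D$ meeting $U$;
\item $m_D=1$ for every prime divisor $D$ meeting $U$.
\end{enumerate}
\end{teo}

\begin{proof}
Every extension of $v_D$ to $\widetilde L$ has ramification index $|\gamma_{v_D}|$ over $K$. The first assertion follows because ramification indices are multiplicative in towers.

If $M$ acts freely then all its elements are regular, so (a) implies (b). Clearly (b) implies (c). Under (c), the normalization of $U$ in $\widetilde L$ is a connected finite covering of the manifold $U$ that is unramified in codimension one. By the purity of the branch locus \cite[X.3.1]{SGA} it is unramified, hence trivial. Therefore $\widetilde L=L$.
\end{proof}

\begin{cor}\label{nocontr}
A map of regular type is Galois if the complement in $X$ of its contracted divisors is simply connected. This covers finite morphisms from simply connected manifolds, and rational maps from $\p^n$ that contract no hypersurface except possibly one hyperplane.
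\end{cor}

\subsection{Pull-back of a rational function}
For a non-constant $\psi\in\C(\tau)$ and $c\in\p^1$, we denote by $\sigma_c$ the local monodromy of $\psi$ around the value $c$.

\begin{lema}\label{pull}
Assume that $K=k(h)$ and $L=k(\tau)$ with $h=\psi(\tau)$, where $k\supset\C$ is a field over which $h$ is transcendental. Then $f$ and $\psi$ have the same degree and the same monodromy group. Let $C\subset Y$ be a prime divisor. If $h$ is not constant on $C$ then $\gamma_C=1$. If $C$ is a component of multiplicity $\mu$ of the fibre $h=c$, then one can take $\gamma_C=\sigma_c^{\,\mu}$.
\end{lema}

\begin{proof}
The Galois closure $\Omega$ of $\C(\tau)|\C(h)$ is linearly disjoint from $k$ over $\C$. Hence $\widetilde L=k\Omega$ has the same Galois group. Over a Zariski open subset of $Y$, the covering defined by $f$ is the pull-back of $\psi$ by $h$. Now $h$ sends a small meridian of $C$ to a loop near a generic value in the first case, and to a loop turning $\mu$ times around $c$ in the second.
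\end{proof}

Note that the $\mu$-th power of a cycle of length $e$ consists of cycles of length $e/\gcd(e,\mu)$.

\section{Rational maps of regular type}

In this section and the next one, $d\ge4$ and $m\ge2$ is the even element of $\{d-2,d-3\}$.

\begin{lema}\label{psi}
For every $c\in\C^*$ there is a non-Galois rational function $\psi$ of degree $d$, with critical values $0,\infty,c$, such that $\sigma_0$ is an $(m+1)$-cycle, $\sigma_\infty$ is a product of $d-m-1$ disjoint transpositions and $\sigma_c$ is a $d$-cycle.
\end{lema}

\begin{proof}
Take $\sigma_0=(1\;2\,\cdots\,m+1)$ and $\sigma_\infty=\prod_{i=1}^{d-m-1}(i\;\;m+1+i)$. Their product is a $d$-cycle, and we let $\sigma_c$ be its inverse. The corresponding covering of $\p^1$ has total ramification $m+(d-m-1)+(d-1)=2d-2$, so it has genus zero. It is not Galois because $\sigma_0\ne1$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
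The case $n=1$ is contained in Corollary~\ref{nocontr}, and maps of degree at most $2$ are Galois. Since $\p^n$ is simply connected, purity shows that $M$ is generated by the conjugates of the $\gamma_C$. For a map of regular type with $d=3$ these are trivial or $3$-cycles, so $M\simeq\Z_3$ and the map is Galois.

Let now $n\ge2$ and $d\ge4$. In affine coordinates $(x,y,x_3,\dots,x_n)$ on $Y=\p^n$ put
\[
a=y-x^m,\qquad b=1+xa,\qquad h=\frac{a^{m+1}}{b^m},\qquad s=\frac ba .
\]
From $a=hs^m$, $b=hs^{m+1}$, $x=(b-1)/a$ and $y=a+x^m$ we get $\C(Y)=k(h)$, with $k=\C(s,x_3,\dots,x_n)$. The polynomials $a$ and $b$ are coprime, of degrees $m$ and $m+1$. Hence the hyperplane at infinity is neither a zero nor a pole of $h$. So all the zeros of $h$ have multiplicity divisible by $m+1$, and all its poles have multiplicity divisible by the even number $m$.

Choose $c\in\C^*$ such that the fibre $h=c$ is reduced, as it is for generic $c$, and take $\psi$ from Lemma~\ref{psi}. The substitution $h=\psi(\tau)$ defines a rational map $f$ of degree $d$ to $Y$ from the projective space with affine coordinates $(\tau,s,x_3,\dots,x_n)$. Since $\sigma_0^{m+1}=\sigma_\infty^2=1$, Lemma~\ref{pull} shows that $\gamma_C$ is a $d$-cycle for the components $C$ of the fibre $h=c$, and is trivial for every other $C$. Thus $f$ is of extremal type. It is not Galois because $\psi$ is not.
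\end{proof}

\begin{ex}\label{ex4}
For $n=2$ and $d=4$ one can take
\[
\psi(\tau)=c\,\frac{\tau^3(3\tau-4)}{(\tau-1)^2(3\tau^2+2\tau+1)},\qquad
x=\frac{\psi(\tau)s^3-1}{\psi(\tau)s^2},\qquad y=\psi(\tau)s^2+x^2 .
\]
The map $(\tau,s)\mapsto(x,y)$ has monodromy group $\mathfrak S_4$. Its branch curve is the sextic $(y-x^2)^3=c\,(1+xy-x^3)^2$, over which it is totally ramified. The line $\tau=4/3$ is contracted and has defect $3$.
\end{ex}

\begin{obs}
The argument of \cite[\S4.3]{BFMN} selects a line of $\p^n$ that avoids the preimage of the singular set of the branch locus, on the ground that this preimage has codimension at least two. This step fails when a hypersurface is contracted into that singular set. The examples above also contradict the corollary on maps of extremal type given there.
\end{obs}

\section{Foliations on the projective space}

The foliations of Theorem~\ref{C} will be invariant by a torus of dimension $n-1$. The pencil of the previous section is replaced by a monomial on $\pd^n$.

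\begin{proof}[Proof of Theorem~\ref{C}]
Take $\psi$ from Lemma~\ref{psi}. It has one zero of order $m+1$ and $d-m-1$ simple zeros. It has $d-m-1$ double poles and $2m+2-d\ge1$ simple poles. Set aside a simple zero $P$ and a simple pole $Q$, and write
\[
\operatorname{div}\psi=[P]-[Q]+\sum_{i=0}^r w_i[c_i]
\]
as follows. The multiple zero appears once, with weight $m+1$, and each double pole appears once, with weight $-2$. Each remaining simple zero appears twice, with weights $m+1$ and $-m$. Each remaining simple pole appears twice, with weights $m+1$ and $-(m+2)$.

Then $r=2d-5$ if $d$ is even and $r=2d-6$ if $d$ is odd, so $r\le n$. The $w_i$ are coprime and add up to zero. The positive ones are equal to $m+1$ and the negative ones are even.

We choose the affine coordinate $\tau$, with all the $c_i$ finite, and constants $\lambda_{r+1},\dots,\lambda_n\in\C^*$ so that
\begin{equation}\label{euler}
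\sum_{i>r}\lambda_i=\sum_{i\le r}w_ic_i .
\end{equation}
To see that this is possible, consider the logarithmic form $\sum w_i\,d\tau/(\tau-c_i)$. It has $d-1\ge3$ poles, so it has a zero. It vanishes at $\tau=\infty$ exactly when $\sum w_ic_i=0$. If $n=r$ we place $\tau=\infty$ at such a zero, and if $n>r$ we place it at a generic point.

Put $\varphi_i=w_i(\tau-c_i)$ for $i\le r$ and $\varphi_i=\lambda_i$ for $i>r$, so that $\sum\varphi_i=0$ by \eqref{euler}. The function $z=\psi^{-1}\prod_{i\le r}\varphi_i^{w_i}$ has divisor $[Q]-[P]$, hence $\tau$ is a M\"obius function of $z$. We regard $\tau$ as a rational function on $\p^n$ by setting $z=\prod_{i\le r}x_i^{w_i}$. The form
\[
\omega=\sum_{i=0}^n\varphi_i\frac{dx_i}{x_i}
=\tau\,\frac{dz}{z}-\sum_{i\le r}w_ic_i\frac{dx_i}{x_i}+\sum_{i>r}\lambda_i\frac{dx_i}{x_i}
\]
is a closed rational $1$-form on $\p^n$, so it defines a foliation $\F$.

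In dual coordinates $[a_0:\dots:a_n]$ its Gauss map is $a_i=\varphi_i(\tau)/x_i$. Consequently
\[
\C(\p^n)=\C(\pd^n)(\tau)\qquad\text{and}\qquad h:=\prod_{i\le r}a_i^{w_i}=\psi(\tau).
\]
In particular $\G_\F$ is dominant. As the $w_i$ are coprime, $h$ belongs to a system of monomial coordinates on $\pd^n$, so Lemma~\ref{pull} applies. The zeros of $h$ have multiplicity $m+1$, its poles have even multiplicity, and its other fibres are reduced. As in the proof of Theorem~\ref{B}, the map $\G_\F$ has degree $d$, is of extremal type and is not Galois.
\end{proof}

\section{Galois foliations on the projective plane}

Throughout this section $\F$ is a foliation of degree $d\ge4$ on $\p^2$ whose Gauss map $\G$ is of regular type. Recall that $\G$ is given by polynomials of degree $d+1$ with finitely many common zeros, and that it has topological degree $d$. We first bound the degree of the branch curve. We then show that a non-Galois foliation with branch curve of degree at most four has a continuous symmetry, and we rule this out.

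\subsection{The degree of the branch curve}
Let $\Delta_i$ be the components of the branch curve $\Delta$, and let $e_i$ be the ramification index over $\Delta_i$. Note that $e_i$ divides $d$. We give $\Delta_i$ the \emph{weight} $\theta_i=1-1/e_i\ge1/2$ and we put
\[
\delta=\deg\Delta,\qquad B=\sum\theta_i\Delta_i,\qquad S=\deg B .
\]
The preimage by $\rho$ of a generic line is an irreducible curve birational to a polar curve of $\F$, which has degree $d+1$. Its genus $g$ therefore satisfies
\begin{equation}\label{RH}
2g-2=d(S-2),\qquad g\le \tfrac12d(d-1),\qquad\text{whence}\quad S<d+1 .
\end{equation}
For a point $q$ of $\pd^2$, possibly infinitely near, let $\nu_q$ be the multiplicity at $q$ of the strict transform of $B$.

\begin{lema}\label{points}
There is a finite set $\Pi$ of points of $\pd^2$, possibly infinitely near, such that
\[
\sum_{q\in\Pi}(\nu_q-1)\ \ge\ T:=3+(d+1)(S-3).
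\]
\end{lema}

\begin{proof}
The Jacobian divisor $I$ of $\G$, which is the inflection divisor of $\F$, has degree $3d$. The divisor $\G^*B$ has degree $(d+1)S$. Since $\G$ is of regular type, a curve dominating $\Delta_i$ has multiplicity $e_i-1$ in both. Hence $\G^*B-I$ has degree $T$ and is supported on the contracted curves.

Let $\ell$ be a curve contracted to a point $q_0$. Every regular point of $\F$ lies on its own tangent line, so $\ell$ is the line represented by $q_0$. In particular different contracted curves have different images. Let $\lambda$ be a generic line of $\p^2$. The map sending a line $\ell'$ to the point $\ell'\cap\lambda$ is holomorphic near $q_0$ and is a left inverse of $\G|_\lambda$. Thus $\G|_\lambda$ is an immersion at $\lambda\cap\ell$.

Put $\G_0=\G$. As long as $\G_j$ contracts $\ell$ to a point $q_j$, blow up $q_j$ and let $\G_{j+1}$ be the lift of $\G_j$. Each $\G_j|_\lambda$ is again an immersion at $\lambda\cap\ell$. Therefore the pull-back by $\G_{j+1}$ of the new exceptional curve has multiplicity one along $\ell$. It follows that at each step the order along $\ell$ of the Jacobian drops by $1$, and the order of the pull-back of the strict transform of $B$ drops by $\nu_{q_j}$.

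The process thus stops after $\mu\le\ord_\ell I$ steps. At that point $\ell$ dominates the last exceptional curve, which is not a component of the strict transform of $B$. Hence
\[
\ord_\ell(\G^*B-I)\le\sum_{j<\mu}(\nu_{q_j}-1).
\]
We conclude by adding these inequalities over all the contracted lines.
\end{proof}

\begin{prop}\label{degree}
Either $\delta\le4$, or $\delta=5$ and $S<3$.
\end{prop}

\begin{proof}
For weights $\theta,\theta'\in[\frac12,1)$ set
\[
\kappa(\theta,\theta')=\max\Big\{\theta+\theta'-1,\ \frac{\theta+\theta'}2-\frac13\Big\},\qquad\text{so that}\quad 0<\kappa(\theta,\theta')\le\theta\theta' .
\]
For any list of $r$ weights with sum $\nu$, the sum of $\kappa$ over all pairs is at least $\nu-1$. This is clear for $r\le2$. For $r\ge3$ the second term in the maximum bounds the difference from below by $(r-3)(3\nu-r-2)/6$, which is non-negative because $\nu\ge r/2$.

We apply this at each $q\in\Pi$, repeating $\theta_i$ as many times as the multiplicity $r_{iq}$ of the strict transform of $\Delta_i$ at $q$. B\'ezout's theorem and the genus formula give
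\[
\sum_q r_{iq}r_{jq}\le\deg\Delta_i\deg\Delta_j\quad(i\neq j),\qquad \sum_q\binom{r_{iq}}2\le\binom{\deg\Delta_i}2 .
\]
Let $\vartheta_1,\dots,\vartheta_\delta$ be the weights at the points of a generic line section of $\Delta$. Lemma~\ref{points} yields
\begin{equation}\label{ineq}
T\ \le\ \Phi:=\sum_{a<b}\kappa(\vartheta_a,\vartheta_b)\ \le\ \frac12\Big(S^2-\sum_a\vartheta_a^2\Big)\ \le\ \frac{S^2}2-\frac S4 .
\end{equation}

Assume that $S>3$. Then $T=S+j$, where by \eqref{RH} the number $j=d(S-3)=2g-2-d$ is a positive integer with the parity of $d$. Each of the following cases contradicts \eqref{ineq}.
\begin{itemize}
\item If $S\ge5$, then $d+1>S$ gives $T>3+S(S-3)>S^2/2$.
\item If $7/2\le S<5$, then $d\ge4$ gives $T\ge5S-12>S^2/2-S/4$.
\item If $3<S<7/2$ and $j\ge2$, then $T\ge S+2>S^2/2-S/4$.
\item If $j=1$, then $d\ge5$ is odd, $S\le16/5$ and all the weights are at least $2/3$. Hence $\Phi\le S^2/2-S/3<S+1=T$.
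\end{itemize}
Thus $S\le3$. If $S=3$ and $\delta\ge5$, the indices on a generic line are
\[
(2,2,2,2,2,2),\quad(2,2,2,3,6),\quad(2,2,2,4,4)\quad\text{or}\quad(2,2,3,3,3).
\]
The corresponding values of $\Phi$ are $\frac52,\frac{11}4,\frac{11}4,\frac83$, all smaller than $T=3$. So $\delta\ge5$ forces $S<3$, and then $\delta=5$ because $S\ge\delta/2$.
\end{proof}

\subsection{Foliations with a continuous symmetry}
We let $\mathrm{PGL}_3(\C)$ act on both $\p^2$ and $\pd^2$. The symmetries of the branch curve are inherited by the foliation.

\begin{lema}\label{rigid}
Assume that $g\ge1$ and that $\Delta$ is preserved by an algebraic subgroup $A\subset\mathrm{PGL}_3(\C)$ isomorphic to $\C$ or $\C^*$. Then $A$ preserves $\F$.
\end{lema}

\begin{proof}
Let $V=\pd^2\setminus\Delta$, so that $N_V=\rho^{-1}(V)\to V$ is a finite unramified covering. After replacing $A$ by a finite covering of itself, the map $(t,n)\mapsto t\rho(n)$ lifts to a morphism $\alpha\colon A\times N_V\to N_V$ with $\alpha(1,\cdot)=\mathrm{id}$. Let $\pi\colon\p^2\dashrightarrow N$ be the birational map with $\rho\circ\pi=\G$.

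Fix a generic $x\in\p^2$, with dual line $\check x\subset\pd^2$. The line $t\,\G(t^{-1}x)$ passes through $x$ for all $t$. Hence $t\mapsto\alpha(t,\pi(t^{-1}x))$ is a rational map from the rational curve $A$ to the curve $\rho^{-1}(\check x)$, which has genus $g\ge1$. It is therefore constant, and $t\,\G(t^{-1}x)=\G(x)$.
\end{proof}

The next lemma is the obstruction that prevents the construction of Theorem~\ref{C} from working in the plane.

\begin{lema}\label{klein}
Let $M\subset\mathrm{PGL}_2(\C)$ be a finite group of order $2d$ containing $\iota_0(u)=-u$ as a non-central element. Assume that the orbit $O$ of $0$ has $d$ points and contains $\infty$. Let $J\colon\p^1\to\p^1$ be a quotient map by $M$ whose set of poles is $O$. Then there is no odd rational function $W$ with $W^2=J+u^{-2}$.
\end{lema}

\begin{proof}
The group $M$ is $A_4$, $\mathfrak S_4$, $A_5$ or dihedral. In the last case $d\ge4$ is even, because for odd $d$ the two fixed points of an involution lie in different orbits. Suppose that $W$ exists. The poles of $J$ are double. So $W$ has a simple pole at each point of $O\setminus\{0\}$, at most a simple pole at $0$, and no other pole.

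Let $\iota\neq\iota_0$ be an involution of $M$ such that the fixed points of $\iota_0\iota$ are not in $O$. It fixes neither $0$ nor $\infty$. Put $W_\pm=W\pm W\circ\iota$. The product
\[
W_+W_-=u^{-2}-\iota(u)^{-2}
\]
has double poles at $0$ and $\iota(0)$. Its four zeros are simple, and they are the fixed points of $\iota$ and of $\iota_0\iota$. This determines the order of $W_-$ at every point:
\begin{itemize}
\item at $0$ and $\iota(0)$ it is $-1$, since $W_\pm$ have at most simple poles;
\item at a fixed point of $\iota$ it is $-1$ if the point is in $O$, and $+1$ otherwise;
\item at a fixed point of $\iota_0\iota$ it is $0$, because $W$ is odd and so $W_+$ vanishes there;
\item at the remaining points of $O$ it is $\pm1$, because one of $W_\pm$ has a simple pole and the product is finite and non-zero;
\item elsewhere it is $0$.
\end{itemize}
Let $n_0$ and $n_\infty$ be the numbers of zeros and poles of $W_-$ among the remaining points of $O$. Since $W_-\circ\iota=-W_-$ and $\iota$ acts freely on these points, $n_0$ is even. As $W_-$ has as many zeros as poles, we obtain the following.
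\begin{enumerate}[(i)]
\item If no fixed point of $\iota$ is in $O$, then $n_0=n_\infty$ and $n_0+n_\infty=d-2$. So $d\equiv2\pmod4$.
\item If both fixed points of $\iota$ are in $O$, then $n_0=n_\infty+4$ and $n_0+n_\infty=d-4$. So $d\equiv0\pmod4$.
\end{enumerate}

The points of $O$ have stabilizers of order two, and an involution conjugate to $\iota_0$ has both its fixed points in $O$. We now choose $\iota$.

If $M$ is dihedral, take for $\iota$ another non-central involution, conjugate to $\iota_0$ if $d\equiv2\pmod4$ and not conjugate to it if $d\equiv0\pmod4$. The fixed points of $\iota_0\iota$ have stabilizers of order $d$, and we contradict (ii) or (i) respectively.

If $M=\mathfrak S_4$, then $d=12$ and $\iota_0$ is a transposition. Take a double transposition $\iota$ not commuting with it. Then $\iota_0\iota$ has order $4$, and we contradict (i).

If $M=A_5$, then $d=30$. Take an involution $\iota$ not commuting with $\iota_0$. Then $\iota_0\iota$ has order $3$ or $5$, and we contradict (ii).

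It remains to treat $M=A_4$. After rescaling $u$ we have $O=\{0,\infty,\pm1,\pm i\}$, and the quotient map is an affine function of $t(t^2-36)/(t^2-4)$, where $t=u^2+u^{-2}$ (see \cite{Kl}). Rescale $W$ as well and put $z=u^2$. Then $R=u(u^4-1)W$ is a polynomial in $z$ satisfying
\[
R^2=z^6-33z^4-33z^2+1+(c_0+c_1z)(z^2-1)^2
\]
for some constants $c_0,c_1$. Thus $R$ is a cubic with leading coefficient $\varepsilon=\pm1$. Moreover $R(\pm1)^2=-64$, $R'(1)=\frac32R(1)$ and $R'(-1)=-\frac32R(-1)$. The interpolation identity for cubics gives
\[
4\varepsilon=R'(1)+R'(-1)-R(1)+R(-1)=\tfrac12\big(R(1)-R(-1)\big)\in\{0,\pm8i\},
\]
a contradiction.
\end{proof}

\begin{prop}\label{sym}
If $\F$ is preserved by a one-dimensional algebraic torus, or by the group $(x,y)\mapsto(x+t,\,y+tx+t^2/2)$, then $\F$ is Galois.
\end{prop}

\begin{proof}
We first put $\G$ in the form of Lemma~\ref{pull}.

In the unipotent case let $z=y-x^2/2$. The slope of $\F$ is $p=x+\varphi(z)$ for some rational function $\varphi$. Writing the tangent line as $y=px+q$, we have $\C(x,y)=\C(p,z)$ and
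\[
h:=q+p^2/2=z+\varphi(z)^2/2=:\psi(z).
\]
The polar divisor of $h$ is a line of multiplicity $\beta=2$, and its other fibres are reduced.

In the toric case the invariant functions are generated, in suitable coordinates, by $z=x_0^{\alpha}x_1^{\alpha'}x_2^{-\beta}$, where $\alpha,\alpha'\ge0$ are coprime and $\beta=\alpha+\alpha'$. The Gauss map is
\[
[a_0:a_1:a_2]=\big[\varphi(z)/x_0:(1-\varphi(z))/x_1:-1/x_2\big]
\]
for some rational function $\varphi\not\equiv0,1$. Hence $\C(\p^2)=\C(\pd^2)(z)$ and
\begin{equation}\label{psiz}
h:=a_0^\alpha a_1^{\alpha'}(-a_2)^{-\beta}=z^{-1}\varphi(z)^\alpha(1-\varphi(z))^{\alpha'}=:\psi(z).
\end{equation}
The polar divisor of $h$ is a line of multiplicity $\beta$. Its zeros have multiplicities $\alpha$ and $\alpha'$, and its other fibres are reduced.

We must show that $\psi$ is Galois. By Lemma~\ref{pull}, $\sigma_c$ is regular for every $c\neq\infty$. For $c=0$ in the toric case, this holds because $\sigma_0^\alpha$ and $\sigma_0^{\alpha'}$ are regular and every prime is coprime to $\alpha$ or to $\alpha'$. Also $\sigma_\infty^\beta$ is regular, say with cycles of length $\eta$. So the order of every pole of $\psi$ divides $\eta\beta$, and it equals $\eta\beta$ when it is a multiple of $\beta$.

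By Theorem~\ref{crit}, the Galois closure of $\psi$, viewed as a covering of the $z$-line, can only branch at poles whose order is not a multiple of $\beta$. In the unipotent case the only candidate is $z=\infty$, so this covering is trivial and we are done.

In the toric case the only candidates are $z=0$ and $z=\infty$. Suppose that $\psi$ is not Galois. Then $\beta\ge2$ and the covering is $z=u^l$ with $l\ge2$. Both $0$ and $\infty$ are poles of $\psi$, of the same order $e=|\sigma_\infty|/l$. By \eqref{psiz}, a pole at $0$ has order congruent to $1$ modulo $\beta$, and a pole at $\infty$ has order congruent to $-1$. Therefore $\beta=2$, $\alpha=\alpha'=1$ and $e$ is odd. Then $\eta=e$, and $l=2$ because $le$ divides $2e$.

The monodromy group $M$ thus has order $2d$ and acts on the $u$-line, with quotient map $J(u)=-4\psi(u^2)$. The involution $\iota_0(u)=-u$ is not central, since $\psi$ is not Galois. The stabilizer of $u=0$ is cyclic of order $2e$ and contains $\iota_0$. If $e\ge3$, then $M$ is cyclic or dihedral and $\iota_0$ is central. Hence $e=1$, and $M$ and $J$ satisfy the hypotheses of Lemma~\ref{klein}. But \eqref{psiz} shows that the odd function $W=(1-2\varphi(u^2))/u$ satisfies $W^2=J+u^{-2}$, contradicting that lemma.
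\end{proof}

\subsection{Proof of Theorem~\ref{D}}
We use the classical description of the fundamental groups of curves of low degree, for which we refer to \cite{Z} and \cite{De}.

\begin{teo}\label{quartics}
Let $\Delta$ be a reduced plane curve of degree at most four whose complement has non-abelian fundamental group. Then $\Delta$ is either the three-cuspidal quartic, whose group is the non-abelian semidirect product $\Z_3\rtimes\Z_4$, or one of the following:
\begin{enumerate}[(a)]
\item a union of lines, at least three of which are concurrent;
\item a conic with two of its tangent lines;
\item two conics tangent at two points;
\item a cuspidal cubic with its inflectional tangent;
\item two conics meeting at a single point.
\end{enumerate}
\end{teo}

The curves (a)--(d) are preserved by a one-dimensional torus. The curve (e) is preserved by a unipotent group conjugate to the one in Proposition~\ref{sym}.

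\begin{proof}[Proof of Theorem~\ref{D}]
Proposition~\ref{degree} gives $\delta\le5$. If $\delta=5$, then $S<3$ means that the inverses of the five indices add up to more than $2$. This gives the list in (2), and $d$ is even because the indices divide $d$.

Assume that $\delta\le4$. The group $M$ is a quotient of $\pi_1(\pd^2\setminus\Delta)$, and we may suppose that it is not abelian. By the Zariski--Lefschetz theorem, $M$ is also the monodromy group of the restriction of $\rho$ over a generic line. If $g=0$, this restriction is a map $\p^1\to\p^1$ of regular type, so $M$ acts freely by Corollary~\ref{nocontr}. Suppose then that $g\ge1$.

If $\Delta$ is the three-cuspidal quartic, then $M$ is $\mathfrak S_3$ or $\Z_3\rtimes\Z_4$. A faithful transitive action of $\mathfrak S_3$ on $d\ge4$ points is free. Every non-trivial subgroup of $\Z_3\rtimes\Z_4$ contains a non-trivial normal subgroup, so all its faithful transitive actions are free. Thus $\F$ is Galois.

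In the other cases of Theorem~\ref{quartics}, Lemma~\ref{rigid} shows that $\F$ is preserved by one of the groups of Proposition~\ref{sym}. Hence $\F$ is Galois.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Degrees at most $3$ are covered by Theorem~\ref{B}. For $d\ge4$, case (2) of Theorem~\ref{D} requires a ramification index equal to $2$. This is impossible if $d$ is odd or if $\G$ is of extremal type.
\end{proof}

We end with the case that our argument does not settle. By Corollary~\ref{nocontr}, a foliation as in the following question would have at least two invariant lines.

\begin{question}
Is there a non-Galois foliation on $\p^2$ whose Gauss map is of regular type and is branched along a quintic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BM} S.~Bedrouni and D.~Mar\'{\i}n, \emph{A criterion for the holomorphy of the curvature of smooth planar webs and applications to dual webs of homogeneous foliations on $\p^2_{\C}$}, arXiv:2209.02381.

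\bibitem{BFMN} A.~Beltr\'an, M.~Falla Luza, D.~Mar\'{\i}n and M.~Nicolau, \emph{Foliations and webs inducing Galois coverings}, arXiv:1503.04627 (2015).

\bibitem{CD} D.~Cerveau and J.~D\'eserti, \emph{Feuilletages et transformations p\'eriodiques}, Experiment. Math. \textbf{19} (2010), 447--464.

\bibitem{De} A.~Degtyarev, \emph{Quintics in $\C\mathrm{P}^2$ with nonabelian fundamental group}, Algebra i Analiz \textbf{11} (1999), no.~5, 130--151.

\bibitem{G} L.~Greenberg, \emph{Maximal groups and signatures}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies \textbf{79}, Princeton Univ. Press, 1974, 207--226.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{K} H.~Kashiwara, \emph{Fonctions rationnelles de type $(0,1)$ sur le plan projectif complexe}, Osaka J. Math. \textbf{24} (1987), 521--577.

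\bibitem{Kl} F.~Klein, \emph{Lectures on the icosahedron and the solution of equations of the fifth degree}, Dover, 1956.

\bibitem{LZ} Y.~Luo and D.-Q.~Zhang, \emph{Galois self-covers of projective spaces and essential dimensions}, arXiv:2606.10207.

\bibitem{Z} O.~Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
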